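\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\z}{\hat{\mathbf z}}
\newcommand{\x}{\bm{\xi}}

\begin{document}

\title{Complete leading-order Zeeman shift of a trapped electron near arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change that nearby bodies cause in the spin-flip energy of a trapped electron is calculated, with all terms of the leading order $\alpha/m^2$ retained. The result is a single formula in the electromagnetic Green tensor. It covers anisotropic harmonic traps and Penning traps, any strength and direction of the magnetic field, any $g$ factor, any temperature, and absorbing reciprocal bodies of any shape. It contains a term, missing from the treatment of Bennett and Eberlein, that arises because the orbital frequencies depend on the spin. For an excited electron in a trap of frequency $\omega_H$ at distance $d$ from a half-space, this term oscillates with an amplitude independent of $d$ and exceeds the previously known leading term by the factor $\omega_Hd/c$. For a perfect reflector we obtain the shift in closed form at all distances and show that the reported $d^{-3}$ short-distance law is absent. In a cavity the new term is given by the frequency derivative of the cyclotron shift.
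\end{abstract}

\maketitle

\section{Introduction}

The best measurements of the electron's magnetic moment are made on one particle held a few millimetres from metal electrodes \cite{BG,Fan}. Nearby bodies reflect the electron's field and reshape the vacuum fluctuations around it, so every measured frequency depends slightly on the apparatus. For the cyclotron frequency this dependence is known in closed cavities, both classically \cite{BGHT,BHT} and from quantum theory \cite{Day}. The spin frequency is harder to treat, because its shift is a relativistic effect to which several couplings contribute equally. It has been studied for perfectly conducting planes \cite{BBL,BF,Jentschura} and, for an untrapped electron in a weak field, for dielectric and plasma half-spaces \cite{BE13}. Recent work on cavities relies on an order-of-magnitude estimate \cite{Day}.

The closest earlier work is that of Bennett and Eberlein \cite{BE}. They considered a weak field normal to a plane surface, an isotropic harmonic potential parallel to it, and zero temperature. Their main result is that the shift of an excited state at large distance $d$ oscillates with an amplitude proportional to $1/d$.

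In this paper we remove the restrictions on the trap, field, bodies and temperature, and we complete the perturbation theory. The general result is Eqs.~\eqref{main} and \eqref{Phi}. Even in the geometry of Ref.~\cite{BE} it changes the leading behaviour at both short and large distances, as shown in Eqs.~\eqref{short} and \eqref{far}.

We set $\hbar=c=\epsilon_0=k_B=1$, with $e<0$ and $\alpha=e^2/4\pi$. The $z$ axis is chosen along the static field $\B B_0$, and
\begin{equation}
\omega_c=-\frac{eB_0}{m}>0,\qquad \omega_s=\frac g2\,\omega_c,\qquad \beta=\frac{g-1}{2}.
\end{equation}
We start from the Foldy--Wouthuysen Hamiltonian with an anomalous moment, as given for example in Eq.~(14b) of Ref.~\cite{PCJY}:
\begin{equation}
H=H_{\rm rad}+\frac{\bm\Pi^2}{2m}+eA^0-\frac{ge}{2m}\B S\cdot\B B+\frac{e\beta}{m^2}\B S\cdot(\bm\Pi\times\B E)
+\frac{e}{2m^3}\Big[\bm\Pi^2\,\B S\cdot\B B+\Big(\frac g2-1\Big)(\B S\cdot\bm\Pi)(\B B\cdot\bm\Pi)\Big]+\dots
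\label{FW}
\end{equation}
Here $\bm\Pi=\B p-e\B A$ and $\B S=\bm\sigma/2$, the fields are the total ones, and products are symmetrized. The dots stand for spin-independent relativistic terms and for terms of higher order.

The electron sits in vacuum. The bodies are linear and reciprocal, and they are in equilibrium with the radiation at temperature $T$. Let $G(\B r,\B r',\omega)$ be the scattering part of the Green tensor of $\nabla\times\mu^{-1}\nabla\times{}-\omega^2\epsilon$. At the trap centre, $\B r=\B r'=\B r_0$, we define
\begin{equation}
\G_{ij}=\omega^2G_{ij},\qquad
\M_{ij}=\epsilon_{ikl}\epsilon_{jpq}\partial_k\partial'_pG_{lq},\qquad
Q_{ij}=-i\omega\,\partial_iC_j,\qquad C_j=\partial_xG_{yj}-\partial_yG_{xj}.
\label{resp}
\end{equation}
The matrices $\G$, $\M$ and $Q$ give, in turn, the reflected $\B E$ per unit electric dipole, the reflected $\B B$ per unit magnetic dipole, and the reflected $\nabla B_z$ per unit electric dipole. Reciprocity, $G_{ij}(\B r,\B r')=G_{ji}(\B r',\B r)$, makes $\G$ and $\M$ symmetric. It also makes the response of $E_j$ to a source coupled to $\partial_iB_z$ equal to $-Q_{ij}$. Mixed electric--magnetic responses vanish at $\omega=0$.

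The static potential energy is $\mathcal V=\mathcal V_{\rm trap}+\frac12e^2\phi(\B r,\B r)$, where $\mathcal V_{\rm trap}$ is quadratic and $\phi(\B r,\B r')$ is the reflected potential of a unit charge. Let $\B r_0$ be the stationary point of $\mathcal V$ and $mK$ its Hessian there. With $\x=\B r-\B r_0$ and $\B v=(\B p-e\B A_0)/m$, where $\nabla\times\B A_0=\B B_0$, the unperturbed Hamiltonian is
\begin{equation}
H_0=H_{\rm rad}+\tfrac12m\B v^2+\tfrac12m\,\x\cdot K\x+\omega_sS_z .
\end{equation}
A force $\B Fe^{-i\omega t}$ produces the displacement $\x=\chi\B F/m$, where
\begin{equation}
\chi=D^{-1},\qquad D(\omega)=K-\omega^2+\omega\omega_cJ,\qquad J_{\B u}\B w\equiv i\,\B u\times\B w,\qquad J\equiv J_{\z}.
\label{chi}
\end{equation}
We assume stable motion, so that $\det D=\prod_{j=1}^3(\omega_j^2-\omega^2)$ with real nonzero $\omega_j$. The sign of $\omega_j$ is chosen such that the orbital energy is $\sum_j(\nu_j+\frac12)\omega_j$. A magnetron frequency is therefore negative.

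An important special case is $K=\operatorname{diag}(\omega_H^2,\omega_H^2,\omega_z^2)$. The frequencies are then $\omega_z$ and
\begin{equation}
\Delta_h=\Omega+\tfrac12h\omega_c,\qquad \Omega^2=\omega_H^2+\tfrac14\omega_c^2 ,
\label{Delta}
\end{equation}
with $h=\pm1$ for right- and left-circular motion. An ideal Penning trap has $\omega_H^2=-\omega_z^2/2$.

We seek the body-dependent part $\delta$ of the energy difference between $S_z=+\frac12$ and $S_z=-\frac12$, at fixed $K$, $B_0$ and $\nu_j$. In the notation of Ref.~\cite{BE}, $\delta=2\Delta\mathcal E/\sigma_z$. We assume that the $|\omega_j|$ and $\omega_s$ are distinct, that the levels are not degenerate with others to which they couple, and that none of these frequencies lies on an undamped resonance of the bodies.

\section{Perturbation theory}

We expand in $e$ and $1/m$ at fixed frequencies, quantum numbers, temperature and geometry. Then $\x$ and $\B v$ are $O(m^{-1/2})$, while the fluctuating fields and their gradients are $O(1)$.

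We make the Power--Zienau transformation about $\B r_0$ and displace the field so as to absorb its coupling to a charge held at $\B r_0$. The electron then moves in the static potential $\mathcal V_{\rm trap}+e^2\phi(\B r,\B r_0)$. This is stationary at $\B r_0$ and has Hessian $mK+e^2\G(0)$, because $\G_{ij}(0)=-\partial_i\partial_j'\phi$. From now on $\B E$ and $\B B$ denote the fluctuating fields at $\B r_0$. Equation~\eqref{FW} yields the perturbations
\begin{subequations}\label{vertices}
\begin{align}
H_{\rm so}&=\B S\cdot\Big\{\beta\,(K\x)\times\B v-\frac{\omega_c}{2}\Big[\B v^2\z+\Big(\frac g2-1\Big)v_z\B v\Big]\Big\}&&=O(m^{-1}),\label{Hso}\\
H_a&=-e\,\x\cdot\B E&&=O(em^{-1/2}),\\
H_b&=-\frac{ge}{2m}\B S\cdot\B B-\frac e2(\x\times\B v)\cdot\B B-\frac e2\xi_i\xi_j\partial_iE_j&&=O(em^{-1}),\\
H_c&=\frac{e\beta}{m}(\B S\times\B v)\cdot\B E-\frac{ge}{2m}(\x\cdot\nabla)\,\B S\cdot\B B&&=O(em^{-3/2}).
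\end{align}
\end{subequations}
There is one further perturbation, $H_1$, produced by the substitution $K\to K+e^2\G(0)/m$ in $H_0+H_{\rm so}$.

To see that this list is complete, note that each term of the expansion \eqref{FW} is $m$ times a product of dimensionless factors. These are $\bm\Pi/m=O(m^{-1/2})$, $eB_0/m^2=O(m^{-1})$, $\nabla\mathcal V/m^2=O(m^{-3/2})$, $e\B E/m^2$, $e\B B/m^2$, and gradients of the fields divided by further powers of $m$. The spin-dependent terms left out of Eq.~\eqref{vertices} are thus $O(m^{-2})$ with no photon, $O(em^{-2})$ with one photon, and $O(e^2m^{-3})$ with two. The largest one-photon vertex is $H_a$, so none of them affects $\delta$ at order $e^2/m^2$. The product $H_aH_b$ is odd in the orbital ladder operators and has no diagonal element.

The contributions that remain are $H_1$, $H_aH_a$, $H_aH_c$ and $H_bH_b$. The first two must be taken with and without one insertion of $H_{\rm so}$. Except for two spin flips in $H_bH_b$, every spin-dependent term contains $\B S$ just once. In those terms we may replace $\B S$ by $s\z$, with $s=\pm\frac12$.

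After this replacement $H_0+H_{\rm so}$ is still quadratic in the orbital variables, so the insertions of $H_{\rm so}$ need not be evaluated separately. As shown in Appendix~\ref{AppOrbit}, they change $\chi$ into
\begin{equation}
\chi_s=\Big(D+\frac smW\Big)^{-1},\qquad
W=\beta\omega\{J,K\}-\omega_c\omega^2\Big[1+\Big(\frac g2-1\Big)\z\z\Big],
\label{W}
\end{equation}
where $\{\,,\}$ is the anticommutator.

All shifts will be expressed through the functional
\begin{equation}
\Lf[f]=T{\sum_{l\ge0}}'f(i\zeta_l)-\sum_j\re\Res_{\omega=\omega_j}\big\{[\nu_j-N(\omega)]f(\omega)\big\},
\label{L}
\end{equation}
where $\zeta_l=2\pi lT$, $N(\omega)=1/(e^{\omega/T}-1)$, and the prime halves the term $l=0$. The residues refer to the poles of the electron's response, with the functions \eqref{resp} taken just above the real axis. At $T=0$ the first sum becomes $(2\pi)^{-1}\int_0^\infty d\zeta$, and $N$ is $0$ for $\omega>0$ and $-1$ for $\omega<0$.

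\subsection{First order}

Suppose that a quadratic perturbation changes $D$ by a matrix $\delta D$ at most linear in $\omega$. The leading coefficient of $\det D$ is unchanged, so $\tr\chi\,\delta D=\sum_j2\omega_j\delta\omega_j/(\omega_j^2-\omega^2)$. Since $T\sum'2x/(x^2+\zeta_l^2)=N(x)+\frac12$, the level shift is
\begin{equation}
\sum_j\big(\nu_j+\tfrac12\big)\delta\omega_j=\Lf[\tr\chi\,\delta D].
\label{first}
\end{equation}
The same argument applies with $\chi_s$ in place of $\chi$. For $H_1$ the matrix $K$ changes in both $D$ and $W$, which gives
\begin{equation}
\Delta E_1=\frac{e^2}{m}\Lf[\tr\tilde\chi_s\G(0)],\qquad
\tilde\chi_s\equiv\chi_s+\frac{s\beta\omega}{m}\{J,\chi_s\}.
\label{E1}
\end{equation}

\subsection{Second order}

Consider a coupling $-\sum_AX_AF_A$ that is linear in both the orbital variables $X_A$ and the fields $F_A$. Let their response matrices be $\mathcal A$ and $\mathcal R$. Appendix~\ref{AppShift} shows that the second-order shift is
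\begin{equation}
\Delta E=-\Lf[\tr\mathcal A\mathcal R].
\label{second}
\end{equation}
This is linear in $\mathcal R$, so subtracting free space amounts to using the scattering Green tensor.

In $H_a+H_c$ the field $\B E$ couples to $e(\x-s\beta\,\z\times\B v/m)$, whose response is $e^2\tilde\chi_s/m$ (Appendix~\ref{AppOrbit}). The field $\nabla B_z$ couples to $sge\,\x/2m$. To the required order,
\begin{equation}
\Delta E_2^{E}=-\Lf\Big[\frac{e^2}{m}\tr\tilde\chi_s\G+\frac{sge^2}{2m^2}\tr\chi\,(Q-Q^T)\Big],\qquad
Q-Q^T=\omega J_{\nabla\times\B C}.
\label{E2}
\end{equation}
The last identity follows directly from Eq.~\eqref{resp}.

We turn to $H_bH_b$. The vertex $S_zB_z$ leaves the electron's state unchanged, so its cross terms involve only static responses. The cross term with the electric quadrupole therefore vanishes. The cross term with the orbital moment is $-\frac e2\langle\x\times\B v\rangle\cdot\B B'$, where $\B B'=(sge/2m)\M(0)\z$. This is the first-order energy of the orbit in a uniform field $\B B'$, for which $\delta D=-(e\omega/m)J_{\B B'}$. By Eq.~\eqref{first},
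\begin{equation}
\Delta E_2^{M}=-\frac{sge^2}{2m^2}\,\Lf\big[\omega\tr\chi J_{\M(0)\z}\big].
\label{EM}
\end{equation}

Finally, two spin flips contribute (Appendix~\ref{AppShift})
\begin{equation}
\delta_{\rm flip}=\frac{e^2}{m^2}\,\Lf\Big[\frac{g^2\omega_s}{4}\,\frac{\M_{xx}+\M_{yy}}{\omega_s^2-\omega^2}\Big],
\label{flip}
\end{equation}
provided the sum over $j$ in Eq.~\eqref{L} is extended by a fourth member with $\omega_0=\omega_s$ and $\nu_0=-\frac12$.

\subsection{Total}

The static responses combine with the dynamic ones into
\begin{equation}
\Gamma(\omega)=\G(\omega)-\G(0),\qquad \bm\Lambda(\omega)=-\nabla\times\B C(\omega)-\M(0)\z .
\label{GL}
\end{equation}
We add Eqs.~\eqref{E1}, \eqref{E2} and \eqref{EM} and expand $\chi_s=\chi-(s/m)\chi W\chi$. The poles of $\chi_s$ move with $s$. Differentiating a residue with respect to the position of its pole gives the residue at the double pole of $\chi W\chi$, so the expansion may be made inside $\Lf$. The part linear in $s$ is $(se^2/m^2)\Lf[\Phi_{\rm orb}]$, with
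\begin{equation}
\Phi_{\rm orb}=\tr\chi W\chi\Gamma-\beta\omega\tr\{J,\chi\}\Gamma+\frac g2\,\omega\tr\chi J_{\bm\Lambda}.
\label{Phiorb}
\end{equation}

The first two terms can be merged. We have $\{J,\chi\}=\chi\{J,D\}\chi$, and $J^2=1-\z\z$ gives
\begin{equation}
W-\beta\omega\{J,D\}=\omega^2\big[(g-1)\omega J-\omega_s(1+J^2)\big].
\label{ident}
\end{equation}
Including Eq.~\eqref{flip}, we arrive at our main result:
\begin{equation}
\delta=\frac{e^2}{m^2}\bigg\{T{\sum_{l\ge0}}'\Phi(i\zeta_l)-\sum_{j=0}^3\re\Res_{\omega=\omega_j}\big\{[\nu_j-N(\omega)]\Phi(\omega)\big\}\bigg\},
\label{main}
\end{equation}
where
\begin{equation}
\Phi=\omega^2\tr\Big\{\chi\big[(g-1)\omega J-\omega_s(1+J^2)\big]\chi\,\Gamma\Big\}
+\frac g2\,\omega\tr\chi J_{\bm\Lambda}+\frac{g^2\omega_s}{4}\,\frac{\M_{xx}+\M_{yy}}{\omega_s^2-\omega^2}.
\label{Phi}
\end{equation}
The terms neglected are of higher order in $\alpha$ or $1/m$. At large imaginary frequency $\Gamma$ and $\bm\Lambda$ tend to constants. Since $\tr J\Gamma=\tr J_{\bm\Lambda}=0$, we have $\Phi(i\zeta)=O(\zeta^{-2})$, and the sum converges without a cutoff.

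\section{Relation to previous work}\label{SecRel}

For the comparison with Ref.~\cite{BE}, take $g=2$, $T=0$, the trap \eqref{Delta}, and a nonmagnetic, nondispersive half-space with normal $\z$. In terms of the mode functions $\B f$ of that paper, $\Gamma_{ij}=\omega^2\sum_kf_if_j^*/(\omega_k^2-\omega^2)$ up to the free-space part. The second term of Eq.~\eqref{Phiorb} then contributes
\begin{equation}
-\frac{e^2}{8m^2}\sum_{k,h}\frac{h\Delta_h^2}{\Omega}\big(|f_x|^2+|f_y|^2\big)\frac{(2\nu_h+1)\Delta_h-\omega_k}{\omega_k^2-\Delta_h^2}
\end{equation}
to $\delta$, which is their $2\Delta\mathcal E_2^E/\sigma_z$. In the same way the third term gives their $\Delta\mathcal E_2^{Q,1}$, and the weak-field limit of Eq.~\eqref{flip} gives their $\Delta\mathcal E_2^B$.

The difference lies in the first term of Eq.~\eqref{Phiorb}. It gives their remaining contribution $\Delta\mathcal E_1$ only if $\chi W\chi$ is replaced by $-\omega_c/\omega^2$, which is its weak-field value \emph{without a trap}. The reason is that their perturbation theory omits $H_{\rm so}$ and the one-photon vertices that minimal coupling generates from it. The two calculations therefore agree in the untrapped weak-field limit, which was the consistency check made in Ref.~\cite{BE}.

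Two independent checks are obtained by inserting the vacuum Green tensor, for which $\im\Gamma_{ii}=\im\M_{ii}=\im\Lambda_z=\omega^3/6\pi$. Take $g=2$ and $K=\omega_H^2$ times the unit matrix. To first order in $\omega_c$ and for $\omega\gg\omega_H$, Eq.~\eqref{Phi} gives
\begin{equation}
\im\Phi=-\frac{\omega_c}{6\pi}\Big(5\omega+\frac{2\omega_H^2}{\omega}+\dots\Big).
\end{equation}
By Eq.~\eqref{pair}, the field fluctuations contribute $(e^2/\pi m^2)\int d\omega\,(N+\frac12)\im\Phi$ to $\delta$.

The first term gives the black-body shift $\delta/\omega_c=-5\pi\alpha T^2/9m^2$. The thermal mass changes $\omega_c$ by the fraction $-\pi\alpha T^2/3m^2$, so the anomaly changes by $-2\pi\alpha T^2/9m^2$. This is the known value \cite{thermal}.

The second term gives a logarithm in the $g$ factor,
\begin{equation}
\delta g=-\frac{4\alpha}{9\pi}\,\frac{\nabla^2\mathcal V}{m^3}\,\ln\frac{m}{\omega_H}.
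\label{log}
\end{equation}
In the bound-state calculation of Ref.~\cite{PCJY}, a low-energy logarithm is accompanied by the dimensional pole $1/2\varepsilon$ [their Eq.~(30)]. The pole belonging to Eq.~\eqref{log} is then $-(2\alpha/9\pi\varepsilon)\nabla^2\mathcal V/m^3$. It cancels exactly the pole of their high-energy operator [their Eq.~(28)], as it must, since their divergent form-factor terms do not contribute for constant $\nabla^2\mathcal V$. The logarithm \eqref{log} disappears if $\chi W\chi$ is replaced by $-\omega_c/\omega^2$, so this check tests the new term.

\section{Evaluation of the energy shift}

Let the trap and the bodies be symmetric about the $z$ axis. Then $\Gamma=\operatorname{diag}(\Gamma_\parallel,\Gamma_\parallel,\Gamma_z)$, the matrices $\G$ and $\M$ have the same form, and $\bm\Lambda=\Lambda\z$. On the eigenvectors of $J$, the matrix $\chi$ takes the values
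\begin{equation}
\chi_h=-\frac{1}{(\omega-\Delta_h)(\omega+\Delta_{-h})},\qquad \chi_z=\frac1{\omega_z^2-\omega^2},
\end{equation}
so that
\begin{equation}
\Phi=\sum_h\Big\{\omega^2[(g-1)h\omega-g\omega_c]\chi_h^2\,\Gamma_\parallel+\frac g2h\omega\chi_h\Lambda\Big\}
-\omega_s\omega^2\chi_z^2\,\Gamma_z+\frac{g^2\omega_s}{2}\frac{\M_\parallel}{\omega_s^2-\omega^2}.
\end{equation}

Each rational coefficient is even in $\omega$ and vanishes at infinity. It is therefore a linear combination of $2x/(x^2-\omega^2)$ and its $x$ derivative, taken at the poles. We define
\begin{align}
\T_\nu[F](x)&=T{\sum_{l\ge0}}'\frac{2xF(i\zeta_l)}{x^2+\zeta_l^2}+[\nu-N(x)]\re F(x),\label{Tnu}\\
P_h(x)&=\frac{x^2[(g-1)hx-g\omega_c]}{(x+\Delta_{-h})^2}.
\end{align}
Matching the principal parts gives
\begin{align}
\frac{m^2}{e^2}\,\delta={}&\sum_h\Big\{-\frac{d}{dx}\big(P_h\,\T_{\nu_h}[\Gamma_\parallel]\big)+\frac{gh\Delta_h}{4\Omega}\T_{\nu_h}[\Lambda]\Big\}_{x=\Delta_h}\notag\\
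&+\frac{\omega_s}{4\omega_z}\frac{d}{dx}\big(x\,\T_{\nu_z}[\Gamma_z]\big)\Big|_{x=\omega_z}+\frac{g^2}{4}\T_{-1/2}[\M_\parallel](\omega_s).
\label{axial}
\end{align}

For a planar structure at distance $d$, with reflection coefficients $r_{\rm TE}$ and $r_{\rm TM}$, the standard expressions are \cite{WS}
\begin{equation}
\G_\parallel=\frac{i}{8\pi}\int_0^\infty\frac{k\,dk}{k_z}\big(\omega^2r_{\rm TE}-k_z^2r_{\rm TM}\big)e^{2ik_zd},\qquad
\G_z=\frac{i}{4\pi}\int_0^\infty\frac{k^3dk}{k_z}\,r_{\rm TM}\,e^{2ik_zd},
\label{plane}
\end{equation}
where $k_z=\sqrt{\omega^2-k^2}$. The components of $\M$ follow by exchanging TE and TM. Translation invariance in $x$ and $y$ gives $-(\nabla\times\B C)_z=(\nabla'\times\B C)_z=\M_z$, and hence
\begin{equation}
\Lambda=\M_z(\omega)-\M_z(0).
\end{equation}
The image potential of a plane depends only on $z$, so $\omega_H$ is the bare trap frequency, as in Ref.~\cite{BE}.

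\section{Zeeman shift near a perfect reflector}

For $r_{\rm TM}=-r_{\rm TE}=1$, and with $\theta=2\omega d$, Eq.~\eqref{plane} gives $\M=-\G$ and
\begin{equation}
\G_z=\frac{(1-\theta\partial_\theta)\,e^{i\theta}}{16\pi d^3},\qquad
\G_\parallel=\frac{(1-\theta\partial_\theta)^2e^{i\theta}}{32\pi d^3}.
\end{equation}
At $T=0$ and for $x>0$ we have $\T_\nu[e^{2i\omega d}](x)=\nu\cos2xd+\mathsf f(2xd)/\pi$, where
\begin{equation}
\mathsf f(\theta)=\int_0^\infty\frac{\theta e^{-u}\,du}{\theta^2+u^2}=\operatorname{Ci}(\theta)\sin\theta-\operatorname{si}(\theta)\cos\theta .
\end{equation}
The operator $\theta\partial_\theta=d\,\partial_d$ commutes with $\T_\nu$, and $\T_\nu[1]=\nu+\frac12$. It is therefore enough to introduce
\begin{equation}
U_\nu(\theta)=\nu(\cos\theta+\theta\sin\theta-1)+\frac{\mathsf f-\theta\mathsf f'}{\pi}-\frac12,\qquad V_\nu=U_\nu-\theta U_\nu' .
\end{equation}
For a magnetron mode, Eq.~\eqref{Tnu} extends these functions to negative argument by $U_\nu(-\theta)=-U_{-\nu-1}(\theta)$.

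With $\theta_h=2\Delta_hd$ and $\theta_z=2\omega_zd$, Eq.~\eqref{axial} becomes
\begin{align}
\delta=\frac{\alpha}{8m^2d^3}\bigg\{&-\sum_h\Big[P_h'(\Delta_h)V_{\nu_h}(\theta_h)+2d\,P_h(\Delta_h)V'_{\nu_h}(\theta_h)+\frac{gh\Delta_h}{2\Omega}U_{\nu_h}(\theta_h)\Big]\notag\\
&+\frac{\omega_s}{2\omega_z}\big[U_{\nu_z}(\theta_z)+\theta_zU'_{\nu_z}(\theta_z)\big]-\frac{g^2}{4}V_{-1/2}(2\omega_sd)\bigg\}.
\label{perfect}
\end{align}
This is the shift for every trap state, field strength and distance.

\section{Asymptotic regimes}

\subsection{Short distances from a perfect reflector}

For small $\theta$,
\begin{equation}
U_\nu=-\frac\theta\pi+\big(\nu+\tfrac12\big)\frac{\theta^2}{2}+O(\theta^3\ln|\theta|),\qquad
V_\nu=-\big(\nu+\tfrac12\big)\frac{\theta^2}{2}+O(\theta^3\ln|\theta|).
\label{small}
\end{equation}
Since $\sum_hh\Delta_h^2=2\Omega\omega_c$, the braces in Eq.~\eqref{perfect} equal $4\omega_sd/\pi-2\omega_sd/\pi+O(d^2)$. Hence
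\begin{equation}
\delta=\frac{\alpha\,\omega_s}{4\pi m^2d^2}+O(d^{-1}).
\label{short}
\end{equation}
The leading term is independent of the trap and of the state. For $g=2$ it is the known shift of an untrapped electron \cite{BF,BE13}.

For $\omega_c\ll\omega_H\ll1/d$, Ref.~\cite{BE} reports instead the much larger Zeeman term
\[
-\frac{3\alpha\omega_c\,(\nu_++\nu_-+1)}{32m^2\omega_Hd^3}.
\]
Exactly this term is produced if the static value $\G_\parallel(0)-\M_z(0)=3/32\pi d^3$ is left unsubtracted in the second and third terms of Eq.~\eqref{Phiorb}. It is cancelled by Eqs.~\eqref{E1} and \eqref{EM}. Physically, the static images of the charge and of the spin follow the electron along the plane and exert no lateral force on it.

\subsection{Ground state in a tight trap}

Take the ground state near a perfect reflector, with $g=2$ and $\omega_Hd\gg1$, and keep the part of $\delta$ linear in $\omega_c$. For large $\theta$ both $U_0$ and $V_0$ equal $-\frac12+O(1/\theta)$. To first order in $\omega_c$,
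\[
\sum_hP_h'(\Delta_h)=-\frac{\omega_c}{4\omega_H},\qquad \sum_h\frac{h\Delta_h}{\Omega}=\frac{\omega_c}{\omega_H}.
\]
By Eq.~\eqref{small}, the spin-flip term has no linear part. Thus
\begin{equation}
\frac{\delta}{\omega_c}\simeq
\begin{cases}
-\dfrac{\alpha}{4\pi m^2d^2}, & \omega_zd\ll1,\\[3mm]
\dfrac{\alpha}{64m^2d^3}\Big(\dfrac3{\omega_H}-\dfrac2{\omega_z}\Big), & \omega_zd\gg1.
\end{cases}
\end{equation}
The first line agrees with Ref.~\cite{BE}. The second shows that confinement along the field, which is taken there to be irrelevant, changes the power law.

\subsection{Large distances from an absorbing half-space}

Consider a nonmagnetic half-space with complex refractive index $n(\omega)$, at any temperature. Appendix~\ref{AppFar} shows that, as $d\to\infty$, every term in Eq.~\eqref{axial} is $O(1/d)$ except the one containing
\begin{equation}
\frac{d\Gamma_\parallel}{d\omega}=-\frac{i\omega^2}{4\pi}\,\frac{n-1}{n+1}\,e^{2i\omega d}+O(1/d).
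\label{dGamma}
\end{equation}
Using $P_h(\Delta_h)=\Delta_h^2[(g-1)h\Delta_h-g\omega_c]/4\Omega^2$, we obtain
\begin{equation}
\delta=-\frac{\alpha}{4m^2\Omega^2}\sum_h\,[\nu_h-N(\Delta_h)]\,\Delta_h^4\,[(g-1)h\Delta_h-g\omega_c]\,
\im\!\Big[\frac{n(\Delta_h)-1}{n(\Delta_h)+1}\,e^{2i\Delta_hd}\Big]+O(1/d).
\label{far}
\end{equation}
In the setting of Ref.~\cite{BE}, with $g=2$, $T=0$, real $n$ and $\omega_c\ll\omega_H$, this reads
\begin{equation}
\delta\simeq-\frac{\alpha\omega_H^3}{4m^2}\,\frac{n-1}{n+1}\big[\nu_+\sin(2\Delta_+d)-\nu_-\sin(2\Delta_-d)\big].
\label{farBE}
\end{equation}
The leading term found there has cosines in place of these sines and the prefactor $\alpha\omega_H^2/4m^2d$ in magnitude. It is smaller by the factor $\omega_Hd$ and belongs to the remainder in Eq.~\eqref{far}.

\section{Discussion}

The absence of decay in Eq.~\eqref{far} has a simple explanation. By Eqs.~\eqref{W} and \eqref{ident}, the orbital frequency of mode $h$ differs between the two spin states by
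\begin{equation}
\varpi_h=\frac{\Delta_h^2[(g-1)h\Delta_h-g\omega_c]}{2m\Omega}.
\end{equation}
This is the fine-structure splitting for $\omega_c=0$, and the familiar relativistic shift $-\omega_c^2/m$ \cite{BG} for $K=0$. The two spin states therefore radiate at slightly different frequencies, and their reflected waves return with a phase difference $2\varpi_hd$. The growth of this phase compensates the $1/d$ decay of the wave.

The expansion in $1/m$ requires $|\varpi_h|d\ll1$, which sets the range of Eq.~\eqref{far}. For the parameters of Ref.~\cite{BE}, $\omega_H=10^{15}\,$s$^{-1}$ and $B_0=1\,$T, this means $d\ll0.2\,$m. The prefactor $\alpha\omega_H^3/4m^2$ is then $3\,$s$^{-1}$, or $1.7\times10^{-11}\omega_c$. It exceeds the earlier amplitude by a factor of about $30$ at $d=10\,\mu$m and about $300$ at $d=100\,\mu$m. It is nevertheless far below the natural width of the excited state, about $6\times10^6\,$s$^{-1}$.

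The same mechanism operates in the cavity of a Penning trap. Take an axially symmetric cavity, $g=2$ and $\omega_z\ll\omega_c$, so that $P_+(x)=x-2\omega_c$. By Eq.~\eqref{axial}, each cyclotron quantum changes $\delta$ by
\begin{equation}
\delta_1=\frac{e^2}{m^2}\re\big[\omega_c\Gamma_\parallel'-\Gamma_\parallel+\Lambda\big]_{\omega=\omega_c}
=-\frac{\omega_c^2}{m}\re\Sigma'(\omega_c)+\frac{e^2}{m^2}\re\Lambda(\omega_c).
\label{cavity}
\end{equation}
Here $\Sigma=-e^2\Gamma_\parallel/m\omega$, and $\re\Sigma(\omega_c)$ is the usual cavity shift of the cyclotron frequency \cite{BGHT,Day}.

At the centre of a sphere the reflected field of an electric dipole obeys $\B B=-\frac12i\omega\,\B E\times\x$ to first order in $\x$. This gives $\Lambda=\G_\parallel(\omega)-\M_z(0)$. For a perfectly conducting sphere of radius $R$, we have $\G_\parallel(0)=1/4\pi R^3$ and $\M_z(0)=-1/2\pi R^3$. With $x=\omega R$, the classical response \cite{BHT} is
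\[
\G_\parallel=-\frac{i\omega^3}{6\pi}\,\frac{[xh_1^{(1)}(x)]'}{[xj_1(x)]'}.
\]
Equation~\eqref{cavity} then takes the closed form
\begin{equation}
\delta_1=\frac{\alpha}{m^2R^3}\bigg\{3+\frac{2x}{3}\frac{d}{dx}\Big[x^3\,\frac{(1-x^2)\cos x+x\sin x}{x\cos x+(x^2-1)\sin x}\Big]\bigg\}_{x=\omega_cR}.
\end{equation}

Near a cavity mode of frequency $\omega_M$ and width $\kappa$, one has $\Sigma\simeq\lambda^2/(\omega-\omega_M+i\kappa/2)$. The first term of Eq.~\eqref{cavity} then has a double pole, whereas $\Lambda$ has only a simple one. The mode damps the cyclotron motion at the rate $\gamma=-2\im\Sigma$, and $|\Sigma'|=\gamma/\kappa$. The double-pole term therefore obeys
\begin{equation}
\frac{|\delta_1|}{\omega_c}\le\frac{\omega_c}{m}\,\frac\gamma\kappa .
\end{equation}
Equality is reached on resonance and approached for detunings large compared with $\kappa$. Perturbation theory requires $\gamma\ll\kappa$.

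As an example, the $84.8\,$GHz mode of the spherical trap of Ref.~\cite{FF} has $\kappa\approx1.2\times10^9\,$s$^{-1}$ and $\lambda^2\approx1.6\times10^{11}\,$s$^{-2}$. This gives $|\delta_1|/\omega_c\approx3\times10^{-16}$ on resonance, and $6\times10^{-19}$ at the detuning where $\gamma=1\,$s$^{-1}$. The usual nonresonant estimate $\alpha\omega_c/m^2R$ \cite{BBL,Day} is $6\times10^{-22}$ for this trap. The shift can thus be several orders of magnitude larger than that estimate, although it remains well below the present experimental uncertainty of $1.3\times10^{-13}$ \cite{Fan}.

\section{Summary and conclusions}

Equations~\eqref{main} and \eqref{Phi} give the complete order-$\alpha/m^2$ shift of the spin splitting of a harmonically trapped electron in terms of the classical Green tensor of its surroundings. They apply to reciprocal bodies, nondegenerate levels, and orbits small compared with the relevant wavelengths and distances.

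Near a half-space the leading large-distance shift of an excited state is the nondecaying oscillation \eqref{far}. Near a perfect reflector the shift is given at all distances by Eq.~\eqref{perfect}, and it reduces to the untrapped value at short distances. In a cavity, the resonant dependence of the shift on the cyclotron quantum number follows from the cyclotron shift that experiments already determine.

\appendix

\section{Orbital motion at fixed spin}\label{AppOrbit}

To first order, adding $H_{\rm so}$ to the Hamiltonian subtracts it from the Lagrangian, with $\B v=\dot\x$. For $\B S=s\z$,
\begin{equation}
L=\frac m2\dot\x^2+\frac e2(\B B_0\times\x)\cdot\dot\x-\frac m2\x\cdot K\x
+\frac{s\omega_c}{2}\Big[\dot\x^2+\Big(\frac g2-1\Big)\dot\xi_z^2\Big]-s\beta\,\dot\x\cdot(\z\times K\x).
\end{equation}
The last term produces the force $s\beta[\z\times K\dot\x+K(\z\times\dot\x)]$. For time dependence $e^{-i\omega t}$ we have $\z\times\partial_t=-\omega J$, so this force is $-s\beta\omega\{J,K\}\x$. The preceding term produces the force $s\omega_c\omega^2[1+(g/2-1)\z\z]\x$. With an external force $\B F$, the equation of motion is therefore $(mD+sW)\x=\B F$, which is Eq.~\eqref{W}.

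The system is linear, so its quantum response equals the classical one in every state. Because the components of $\x$ commute, the response of $\dot\x$ to a source coupled to $\x$ is $-i\omega\chi_s/m$. The response of $\x$ to a source coupled to $\dot\x$ is $+i\omega\chi_s/m$. The response of $\x-s\beta\,\z\times\B v/m$ to a source coupled to itself is thus $\tilde\chi_s/m$, to first order in $s/m$.

\section{Second-order shift of an oscillator}\label{AppShift}

Level shifts in terms of field response functions go back to Wylie and Sipe \cite{WS}; for the thermal form see Ref.~\cite{GD}. We derive the version needed here, which allows mixed electric and magnetic couplings and negative $\omega_j$.

In macroscopic quantum electrodynamics the fields are linear in a continuum of boson operators, and their response is the classical one \cite{SB}. Write
\[
F_A=\sum_q\big(u_{Aq}\hat a_q+\text{H.c.}\big),\qquad X_A=\sum_j\big(x_{Aj}\hat c_j+\text{H.c.}\big),
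\]
with field frequencies $\omega_q>0$. Then
\begin{equation}
\mathcal R_{AB}=\sum_q\Big[\frac{u_{Aq}u_{Bq}^*}{\omega_q-\omega}+\frac{u_{Aq}^*u_{Bq}}{\omega_q+\omega}\Big],
\end{equation}
and $\mathcal A$ has the same form with $x_{Aj}$ and $\omega_j$.

Fix a pair $(j,q)$. Let $p_-=|\sum_Ax^*_{Aj}u_{Aq}|^2$, $p_+=|\sum_Ax_{Aj}u_{Aq}|^2$ and $N_q=N(\omega_q)$. The four intermediate states give, after thermal averaging,
\begin{equation}
\Delta E_{jq}=p_-\frac{\nu_j-N_q}{\omega_j-\omega_q}-p_+\frac{\nu_j+N_q+1}{\omega_j+\omega_q}.
\label{pair}
\end{equation}
The same pair contributes to $f=-\tr\mathcal A\mathcal R$ the amount
\begin{equation}
f_{jq}=-\frac{p_-}{(\omega_j-\omega)(\omega_q-\omega)}-\frac{p_+}{(\omega_j-\omega)(\omega_q+\omega)}+(\omega\to-\omega).
\end{equation}

For nonzero real $x$ and $y$,
\[
T\sum_{l\in\mathbb Z}\frac1{(x-i\zeta_l)(y-i\zeta_l)}=\frac{N(x)-N(y)}{y-x},\qquad N(-y)=-1-N(y).
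\]
Hence $T\sum'f_{jq}(i\zeta_l)$ equals Eq.~\eqref{pair} with $\nu_j$ replaced by $N(\omega_j)$. Moreover, $-\Res_{\omega_j}f_{jq}$ is the coefficient of $\nu_j$ in Eq.~\eqref{pair}. Together these facts give $\Delta E_{jq}=\Lf[f_{jq}]$. Summing over $j$ and $q$ proves Eq.~\eqref{second}, with the real part in Eq.~\eqref{L} supplying the principal value.

For spin flips, $X_A=x_AS_-+x_A^*S_+$ with $x=(ge/4m)(1,i,0)$, and $\mathcal R=\M$. The shifts of the upper and lower spin states are
\[
\frac{p_-(N_q+1)}{\omega_s-\omega_q}+\frac{p_+N_q}{\omega_s+\omega_q}
\qquad\text{and}\qquad
-\frac{p_-N_q}{\omega_s-\omega_q}-\frac{p_+(N_q+1)}{\omega_s+\omega_q}.
\]
Their difference is $-2$ times Eq.~\eqref{pair} at $\omega_j=\omega_s$ and $\nu_j=-\frac12$. It therefore equals $2\Lf[\tr\mathcal A\M]$, with $\mathcal A$ the response of an oscillator having the same $x$. Since $\M$ is symmetric,
\[
\tr\mathcal A\M=\Big(\frac{ge}{4m}\Big)^2\frac{2\omega_s(\M_{xx}+\M_{yy})}{\omega_s^2-\omega^2},
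\]
which gives Eq.~\eqref{flip}.

\section{Response of a half-space at large distance}\label{AppFar}

On the imaginary frequency axis the reflection coefficients of a passive half-space have modulus at most $1$. With $k_z=i\kappa$, Eq.~\eqref{plane} bounds each component of $\G$ and $\M$ by
\[
\frac1{4\pi}\int_0^\infty\kappa^2e^{-2\kappa d}\,d\kappa=\frac1{16\pi d^3}.
\]
The static subtractions, the sums in Eq.~\eqref{Tnu}, and their $x$ derivatives are therefore $O(d^{-3})$.

For real $\omega>0$ put $k_z=\omega t$, so that $t$ runs from $1$ through $0$ to $i\infty$. With $\epsilon=n^2$ and $\tau=\sqrt{\epsilon-1+t^2}$,
\[
r_{\rm TE}=\frac{t-\tau}{t+\tau},\qquad r_{\rm TM}=\frac{\epsilon t-\tau}{\epsilon t+\tau}.
\]
In the open first quadrant $\im t^2>0$. Since $\im\epsilon\ge0$, this quadrant contains neither a branch point nor the only possible pole, $t^2=1/(\epsilon+1)$. The path can thus be moved to $t=1+iy$, which gives
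\begin{align}
\G_\parallel&=\frac{\omega^3e^{2i\omega d}}{8\pi}\int_0^\infty dy\,e^{-2\omega dy}\,(r_{\rm TE}-t^2r_{\rm TM}),\\
\G_z&=\frac{\omega^3e^{2i\omega d}}{4\pi}\int_0^\infty dy\,e^{-2\omega dy}\,(1-t^2)\,r_{\rm TM}.
\end{align}

At $y=0$ we have $r_{\rm TM}=-r_{\rm TE}=(n-1)/(n+1)$ and $1-t^2=0$. Watson's lemma yields
\begin{equation}
\G_\parallel=-\frac{\omega^2}{8\pi d}\,\frac{n-1}{n+1}\,e^{2i\omega d}+O(d^{-2}),\qquad \G_z=O(d^{-2}).
\end{equation}
The same orders hold for $\M_\parallel$ and $\M_z$.

When these integrals are differentiated with respect to $\omega$, only the factor $e^{2i\omega d}$ raises the order in $d$. This gives Eq.~\eqref{dGamma} and $d\Gamma_z/d\omega=O(1/d)$. Negative frequencies follow by complex conjugation.

\end{document}
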